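\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\def\su{\uparrow}
\def\sd{\downarrow}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact third-order pairing interaction and critical temperature\\ in a polarized 3D Fermi gas with repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The third-order term of the Kohn--Luttinger $p$-wave coupling in a dilute Fermi gas, previously known only from numerical integration, is obtained in closed form at arbitrary polarization. This fixes exactly all terms of $\ln (T_{c1}/\varepsilon_F)$ that diverge in the dilute limit. The shift of the optimal polarization is calculated. The result is extended to potentials of finite range and to gases with $N$ components, where the third-order term becomes repulsive for $N\ge5$.
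\end{abstract}

A dilute Fermi gas with repulsion becomes a $p$-wave superfluid through the Kohn--Luttinger mechanism \cite{KL,FL,KC88}. The attraction appears in the second order in the gas parameter $\lambda$, so the third order changes the critical temperature by a factor exponential in $1/\lambda$. In this paper we calculate the third order analytically, for any polarization of the gas.

\section{Theoretical model}

We take two components of equal mass with a point-like interaction,
\[
\hat H=\sum_{\sigma{\bf p}}\xi_\sigma({\bf p})\,\hat a^\dagger_{{\bf p}\sigma}\hat a_{{\bf p}\sigma}
+g_0\int d^3r\,\hat n_\su({\bf r})\,\hat n_\sd({\bf r}),
\qquad \xi_\sigma({\bf p})=\frac{p^2-p_\sigma^2}{2m}.
\]
Hartree shifts are absorbed in the chemical potentials, and $g_0$ is eliminated in favour of $g=4\pi a/m$, where $a$ is the scattering length. The Fermi momenta $p_\sigma$ are related to the polarization $\alpha=(n_\su-n_\sd)/(n_\su+n_\sd)$ by
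\[
\kappa=\frac{p_\sd}{p_\su}=\Big(\frac{1-\alpha}{1+\alpha}\Big)^{1/3},\qquad 0<\kappa\le1 .
\]
We put $\hbar=m=p_\su=1$. The majority component has Fermi energy $\varepsilon_F=1/2$ and density of states $\nu=1/2\pi^2$. The gas parameter is $\lambda=g\nu=2ap_\su/\pi$.

We work in diagrammatic perturbation theory. As shown in \cite{E1,E2}, retardation, the $Z$-factor and the effective mass first enter the equation for the critical temperature at order $\lambda^4$. For $p$-wave pairing of the majority component,
\begin{equation}\label{Tc}
T_{c1}=\varepsilon_F\,e^{-1/\Lambda},\qquad
\Lambda=c_2(\kappa)\lambda^2+c_3(\kappa)\lambda^3+O(\lambda^4).
\end{equation}
The two terms shown are those of $-\nu V_1$, where $V_l$ is the angular average of $P_l(\cos\theta)$ times the static irreducible Cooper vertex on the Fermi surface. We use the notation
\[
\kappa_\pm=1\pm\kappa,\quad D=1-\kappa^2,\quad \eta=\artanh\kappa,\quad
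\rho=\kappa_-/\kappa_+,\quad L=\ln(D/\kappa^2).
\]
The second order is known \cite{KC89,BFS}:
\begin{equation}\label{c2}
c_2=\tfrac1{15}\big[\kappa^3(5-2\kappa^2)L+(1+5\kappa^2)\eta-\kappa(1+2\kappa^2)\big],
\qquad c_2(1)=\tfrac15(2\ln2-1).
\end{equation}

Efremov, Mar'enko, Baranov and Kagan \cite{E1,E2} integrated the higher orders numerically. They found $c_3(1)\approx0.33$ and a fourth-order coefficient $\approx0.26$, and they gave the polarization dependence of the third order as a graph. Recent papers on the Kohn--Luttinger effect \cite{KR,Fuj} still refer to this calculation for the higher orders. The closest analytic result that we know is due to Beane, Farrell and Shotwell \cite{Beane}. They obtained in closed form the corresponding correction to the $s$-wave gap of the unpolarized gas with attraction.

To state our result we introduce the functions
\begin{gather}
M=\Li_2(\kappa^2)+2\ln^2\kappa-\frac{\pi^2}{6},\qquad j=\frac M4-\eta(\eta+\ln\kappa),\nonumber\\
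\Theta=\frac{\pi^2}{12}-\Li_2(\rho)-\ln\rho\,\ln(1+\rho),\nonumber\\
K=\int_0^\kappa\frac{\Theta(t)\,dt}{1-t^2}
=\eta\Big[\frac{\pi^2}{12}+\Li_2(-\rho)\Big]+\frac{\Li_3(\rho^2)-\zeta(3)}8,\label{defs}\\
I=\int_0^\kappa\frac{M(t)\,dt}{1-t^2},\qquad J=\int_0^\kappa\frac{2j(t)\,dt}{1+t^2}.\nonumber
\end{gather}
Here $I$ and $J$ are multiple polylogarithms of weight three with singular points $0,\pm1,\pm i$. We shall show that
\begin{align}
-c_3(\kappa)={}&\frac{(1+\kappa^2)(14\kappa^2-5-5\kappa^4)}{48}\,J
+\frac{D^2(5+\kappa^2)}{48}\,I+\frac{D^2(1+2\kappa^2)}{12}\,(\eta^2-2K)\nonumber\\
&+\frac{2+3\kappa-11\kappa^3+6\kappa^5}{18}\,\Theta-\frac{\kappa(5-4\kappa^2+7\kappa^4)}{96}\,M
-\frac{\Li_2(\kappa)-\Li_2(-\kappa)}9\nonumber\\
&+\frac{16-15\kappa-16\kappa^3+15\kappa^5}{72}\,\eta(\eta+\ln\kappa)
+\frac{\pi^2(1+4\kappa^3)}{108}+R,\label{main}
\end{align}
with the elementary part
\begin{align*}
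288R={}&(23-56\kappa-277\kappa^2-80\kappa^3+153\kappa^4-72\kappa^5-107\kappa^6)\ln\kappa_+\\
&+(83-4\kappa-29\kappa^2-216\kappa^3+117\kappa^4+156\kappa^5-107\kappa^6)\ln\kappa_-\\
&+2\kappa(30+39\kappa+148\kappa^2-102\kappa^3-42\kappa^4+107\kappa^5)\ln\kappa
+8\kappa^2(5+2\kappa+5\kappa^2).
\end{align*}
In zero magnetic field this reduces to
\begin{equation}\label{c31}
c_3(1)=\frac{13}{9}\ln2-\frac13-\frac{\pi^2}{54}-\frac{J(1)}6\approx0.33358,
\end{equation}
where $J(1)=\int_0^{\pi/2}\artanh(\sin\theta)\artanh(\cos\theta)\,d\theta\approx0.90919$. Therefore
\begin{equation}\label{lnT}
\ln\frac{T_{c1}}{\varepsilon_F}=-\frac1{c_2\lambda^2}+\frac{c_3}{c_2^2\lambda}+O(1),
\end{equation}
with $1/c_2\approx12.9435$ and $c_3/c_2^2\approx55.886$ at $\kappa=1$. The ratio $c_3(1)/c_2(1)\approx4.318$ agrees with the value $4.3$ of \cite{E1}. The exact coefficient is needed to fix $T_{c1}$ up to a bounded factor: replacing $c_3(1)$ by $0.33$ changes $T_{c1}$ by about $e^{0.6/\lambda}$.

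\section{Third-order vertex}

Consider the scattering $({\bf k},-{\bf k})\to({\bf k}',-{\bf k}')$ of two majority particles with $k=k'=1$. Every vertex joins an $\su$ line and a $\sd$ line. Apart from Hartree insertions, a connected third-order diagram therefore has one $\sd$ loop with three vertices. Two of them lie on the same open $\su$ line, which can be chosen in two ways. Between these two vertices the $\su$ and $\sd$ lines are either parallel or antiparallel. They form, in units of $\nu$, the bubbles
\begin{align*}
\Pi(P,\varepsilon)&=\int\frac{d^3t}{4\pi}\left[\frac{1-n_\su({\bf t})-n_\sd({\bf P}-{\bf t})}
{\xi_\su({\bf t})+\xi_\sd({\bf P}-{\bf t})-\varepsilon}-\frac1{t^2}\right],\\
\chi(P,\varepsilon)&=\int\frac{d^3t}{4\pi}\,\frac{n_\su({\bf t})-n_\sd({\bf t}+{\bf P})}
{\xi_\sd({\bf t}+{\bf P})-\xi_\su({\bf t})-\varepsilon},
\end{align*}
where $n_\sigma({\bf t})$ are Fermi step functions. The subtraction in $\Pi$ comes from expressing $g_0$ through $g$ in the second-order diagram. With $G({\bf p})=1/(i\omega-\xi_\sd({\bf p}))$ and ${\bf p}'={\bf p}+{\bf k}-{\bf k}'$, the vertex through third order is
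\begin{equation}\label{V}
V=g^2\int\frac{d^3p\,d\omega}{(2\pi)^4}\,G({\bf p})G({\bf p}')
\Big\{1+2\lambda\big[\chi(|{\bf p}-{\bf k}'|,i\omega)-\Pi(|{\bf p}+{\bf k}|,i\omega)\big]\Big\}.
\end{equation}
Antisymmetrization selects odd $l$. We write $-\nu V_l^{(3)}=c_{3,l}\lambda^3$, so that $c_3=c_{3,1}$.

In each third-order term take the bubble momentum ${\bf P}$ as the integration variable. One propagator then depends only on the angle between ${\bf P}$ and ${\bf k}$, and the other only on the angle between ${\bf P}$ and ${\bf k}'$. The addition theorem and Neumann's formula $Q_l(z)=\frac12\int_{-1}^1P_l(x)\,dx/(z-x)$ give
\[
c_{3,l}=-\frac1\pi\int_0^\infty dP\int_{-\infty}^\infty d\omega\,(\chi-\Pi)\,Q_l^2(z),
\qquad z=\frac{P^2+D-2\varepsilon}{2P},\quad\varepsilon=i\omega .
\]
The frequency integral is taken first. Its integrand $F$ is analytic off the real $\varepsilon$ axis and is $O(|\varepsilon|^{-3/2})$. Hence $\int d\omega\,F(i\omega)=-2\int_{-\infty}^0d\varepsilon\,\im F(\varepsilon+i0)$, and
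\begin{equation}\label{spec}
c_{3,l}=\frac2\pi\int_{\sqrt D}^\infty dz\int_{z-w}^{z+w}dP\,\im\big[H\,Q_l^2(z-i0)\big],
\qquad w=\sqrt{z^2-D},\quad H=P(\chi-\Pi).
\end{equation}

Both bubbles are expressed through
\[
\varphi_r(x)=\int_0^r t\,Q_0(x/t)\,dt=\tfrac12\big[(r^2-x^2)Q_0(x/r)+rx\big],
\qquad\Phi=\varphi_1+\varphi_\kappa,
\]
where $Q_0(x)=\frac12\ln\frac{x+1}{x-1}$. The denominator in $\Pi$ is $({\bf t}-{\bf P}/2)^2-S^2/4$, with $S^2=4+P^2-4Pz$. Put $u=(P+S)/2$ and $v=(P-S)/2$, so that $uv=Pz-1$. The identity
\begin{equation}\label{add}
Q_0\Big(\frac{t^2+uv}{t(u+v)}\Big)=Q_0(u/t)+Q_0(v/t)
\end{equation}
separates these variables in the angular integral, and we obtain
\begin{equation}\label{H}
H=\varphi_1(z-i0)+\varphi_\kappa(P-z+i0)+\Phi(u+i0)+\Phi(v-i0)-\frac{i\pi}4(u^2-v^2).
\end{equation}
Below, a function of a real argument written without $\pm i0$ means its real part. Since $\im\varphi_r(x\pm i0)=\mp\frac\pi4(r^2-x^2)_+$, with $x_+=\max(x,0)$,
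\begin{equation}\label{ImH}
\frac4\pi\im H=(1-z^2)_+-\big(\kappa^2-(P-z)^2\big)_++h(v)-h(u),
\end{equation}
where $h(x)=\max(x^2,1)+(\kappa^2-x^2)_+$. For $S^2<0$ the bubble $\Pi$ is real and the terms with $h$ are absent. The domain of (\ref{spec}) is $u^2+v^2<1+\kappa^2$, and $(1\mp u)(1\mp v)=P(z\mp1)$. There are two cases.

For $z<1$ we have $u>1$, $|v|<\kappa$ and $|P-z|<\kappa$. Then $h(v)-h(u)=\kappa^2-1+2Pz-P^2$, and (\ref{ImH}) vanishes identically. The imaginary parts of the two channels cancel, and only $\im Q_l^2(z-i0)=\pi P_lQ_l$ contributes.

For $z>1$ the function $Q_l$ is real, and the second term of (\ref{ImH}) integrates over $P$ to $-4\kappa^3/3$. When $u$ and $v$ are real, they are the two roots in $(-1,1)$ of $P=(1-t^2)/(z-t)$. For such roots the restriction $u^2+v^2<1+\kappa^2$ can be dropped, because $h(u)=h(v)=1$ where it fails. Thus
\[
\int dP\,[h(v)-h(u)]=\int_{-\kappa}^{\kappa}(\kappa^2-t^2)\,d\,\frac{1-t^2}{z-t}
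=\frac{4\kappa^3}3-4\kappa(z^2-1)Q_1(z/\kappa).
\]

We combine the two cases and omit $\varphi_\kappa(P-z)$, which is odd in $P-z$. With $f=P_l(z)Q_l(z)$,
\begin{align}
c_{3,l}={}&2\int_{\sqrt D}^1dz\,f\int_{z-w}^{z+w}dP\,\big[\varphi_1(z)+\Phi(u)+\Phi(v)\big]\nonumber\\
&-2\kappa\int_1^\infty dz\,(z^2-1)Q_1(z/\kappa)\,Q_l^2(z).\label{two}
\end{align}
In particular, $c_{3,l}\to0$ as $\kappa\to0$.

One more integration is removed by differentiating with respect to $\kappa$. Parametrize the moving boundary of the first integral by
\[
P=\sqrt D\,e^{\tau},\quad z=\sqrt D\cosh\tau,\quad w=\sqrt D\sinh\tau,\qquad
\av{\cdots}=\int_{-\eta}^{\eta}\cdots\,d\tau ,
\]
so that $w$ now carries a sign. On this curve $\kappa_-<P<\kappa_+$ and $P^2+S^2=2+2\kappa^2$. Define
\begin{gather*}
y=1-z^2=\kappa^2-w^2,\qquad A=\artanh(P/\kappa_+),\qquad B=\artanh(\kappa_-/P),\\
\beta=Q_0(z)=A+B,\qquad\gamma=Q_0(w/\kappa)=A-B.
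\end{gather*}
Let $\bar A$ and $\bar B$ denote $A$ and $B$ with $P$ replaced by $S$. Applying (\ref{add}) to the pairs $(u,v)$ and $(u,-v)$, we find on the boundary
\[
\Phi(u)+\Phi(v)=\tfrac14D(\beta-\gamma)-\tfrac12PS\bar A+\tfrac12\kappa_+P .
\]
In the interior we use $\partial_\kappa\varphi_\kappa(x)=\kappa Q_0(x/\kappa)$ and, for $w>0$,
\begin{gather*}
\int_{z-w}^{z+w}\!dP\,\big[Q_0(u/\kappa)+Q_0(v/\kappa)\big]
=\frac12\int_{z-w}^{z+w}\!dP\,\ln\left|\frac{(z+\kappa)P-D}{(z-\kappa)P-D}\right|=2(z\gamma-D\psi),\\
\psi=\frac{z\gamma-\kappa\tau}{z^2-\kappa^2}.
\end{gather*}
Finally, $\partial_\kappa[\kappa Q_1(z/\kappa)]=\kappa^2/(z^2-\kappa^2)$. Dropping terms odd in $\tau$, we arrive at
\begin{align}
-\frac1\kappa\frac{dc_{3,l}}{d\kappa}&=T_1+T_2+T_3+T_4,\label{T}\\
T_1&=2\kappa\int_1^\infty Q_l^2\,dz,\nonumber\\
T_2&=-\av{f\,\big[(y+D/2)\beta+(2+\kappa)z+2zw\gamma\big]},\nonumber\\
T_3&=\int_{\kappa_-}^{\kappa_+}S\bar Af\,dP,\nonumber\\
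T_4&=2D\Big[\av{wf\psi}-\kappa\int_1^\infty\frac{Q_l^2\,dz}{z^2-\kappa^2}\Big].\nonumber
\end{align}
For every odd $l$ these are single integrals of elementary functions.

\section{The $p$-wave harmonic}

Now $Q_1=z\beta-1$ and $f=z^2\beta-z$. The standard integrals $\int_1^\infty Q_0^2\,dz=\pi^2/6$ and $\int_1^\infty Q_1^2\,dz=\pi^2/18-1/3$ will be used. The second gives
\begin{equation}\label{T1}
T_1=\kappa\,(\pi^2/9-2/3).
\end{equation}

\paragraph{Basic integrals.}
The derivatives with respect to $\tau$ are $\dot z=w$, $\dot w=z$, $\dot\beta=w/y$ and $\dot\gamma=\kappa z/y$. Direct integration gives the first line below. The second follows by integrating the derivatives of $zw$, $wy\beta$ and $zy\gamma$:
\begin{equation}\label{elem}
\begin{gathered}
b_0\equiv\av{w^2}=\kappa-D\eta,\quad b_1\equiv\av{z\beta}=2\eta+\kappa L,\quad
b_2\equiv\av{w\gamma}=\ln D+2\kappa\eta,\\
\av{z^2}=2\kappa-b_0,\quad 3\av{zy\beta}=2\kappa^2b_1-b_0,\quad 3\av{wy\gamma}=2b_2-\kappa\av{z^2}.
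\end{gathered}
\end{equation}
In this section integrals without limits run from $P=\kappa_-$ to $P=\kappa_+$. Let $A_0=-\frac12\ln\kappa$. The substitution $t=e^{-2A}$ gives $e^{-2B}=(\kappa-t)/(1-\kappa t)$, and the map $P\to D/P$ exchanges $A$ and $B$. Hence
\begin{equation}\label{W}
W\equiv\int(B-A_0)\,dA=-\int(A-A_0)\,dB=\frac14\Big[\frac{\pi^2}6-\Li_2(\kappa^2)\Big]=2A_0^2-\frac M4 .
\end{equation}
Some partial integrations produce end-point terms that diverge separately. We cut the interval at the lower end where $B=X\gg1$. Up to exponentially small terms, $\bar A=X+2\eta$ and $A=\bar B=A_0$ there. The upper end is cut in the same way, with barred and unbarred functions exchanged. By (\ref{W}) the following combinations have finite limits as $X\to\infty$:
\begin{equation}\label{Sig}
\begin{aligned}
&\big[zw\beta^2\big]_{\rm lower}^{\rm upper}-2\kappa\int\beta\,d\gamma=\kappa M,\\
&\Sigma_-\equiv\bar A\beta\big|_{\rm lower}+\int\beta\,dB+\int\bar A\,d\bar A=j-\eta^2,\\
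&\Sigma_+\equiv\bar A\beta\big|_{\rm upper}-\int\bar A\,d\bar B=j+\eta^2 .
\end{aligned}
\end{equation}

The functions $I$ and $J$ arise as
\begin{equation}\label{IJ}
\av{\beta^2}=I,\qquad\int\bar A\beta\,\frac{dP}S=J .
\end{equation}
All four quantities vanish at $\kappa=0$, so it suffices to compare derivatives. From $A=\artanh e^{\tau-\eta}$ and $B=\artanh e^{-\tau-\eta}$ we get $\partial_\eta\av{A^2+B^2}=4A_0^2$ and $\partial_\eta\av{2AB}=4(A_0^2-W)$. The sum is $M$, which proves the first identity.

For the second put $(P,S)=\sqrt{2+2\kappa^2}\,(\sin\theta,\cos\theta)$. Then $dP/S=d\theta$ and $\theta_0<\theta<\pi/2-\theta_0$, where $\theta_0=\pi/4-\arctan\kappa$. Direct differentiation shows that
\[
\partial_{\theta_0}\bar A=-\partial_\theta B,\qquad
\partial_{\theta_0}B=-\partial_\theta\bar A,\qquad
\partial_{\theta_0}A=\partial_\theta\bar B .
\]
The derivative of the integral with respect to $-\theta_0$ is therefore $\Sigma_++\Sigma_-=2j$, as required. At $\kappa=1$ this also gives the expression for $J(1)$ below (\ref{c31}).

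\paragraph{The term $T_2$.}
We integrate the $\tau$-derivatives of $zw\beta^2$, $zwy\beta^2$, $(z^4-1)\beta\gamma$ and $y\beta\gamma$. Using (\ref{Sig}) in the first case, we find
\begin{equation}\label{quad}
\begin{aligned}
2\av{z^2\beta^2}&=DI+\kappa M+2b_1,\\
4\av{z^2y\beta^2}&=DI-(D-2\kappa^2)\av{z^2\beta^2}-\tfrac23(\kappa^2b_1+b_0),\\
4\av{z^3w\beta\gamma}&=\av{(2-y)(w\gamma+\kappa z\beta)},\\
2\av{zw\beta\gamma}&=\kappa b_1+b_2 .
\end{aligned}
\end{equation}
Together with (\ref{elem}) these cover every term of $T_2$:
\begin{align}
T_2={}&-\frac{D(3+\kappa^2)}8I-\frac{\kappa(1+\kappa^2)}8M
-\Big(\frac74+2\kappa-\frac{17}{12}\kappa^2-\kappa^3\Big)b_1\nonumber\\
&-\Big(\frac{17}6+2\kappa\Big)b_0+4\kappa+3\kappa^2 .\label{T2}
\end{align}

\paragraph{The term $T_3$.}
Put
\[
U=\frac{P^4+(5D-2)P^2-4D^2}{16P},\qquad C=\frac{3+6\kappa^2-5\kappa^4}8,\qquad
\sigma_\pm=\frac{\kappa(5\mp4\kappa)}8 .
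\]
At $P=\kappa_\pm$ we have $SU=\pm D\sigma_\pm$. With $z=(P+D/P)/2$ and $P\,dP=-S\,dS$, the following are identities between rational functions:
\begin{align*}
Sz^2\,dP&=d(SU)+C\,dP/S,\\
-SU\,d\bar A&=\tfrac1{16}\kappa_+(P^2+4-2\kappa-4\kappa^2)\,dP+D\sigma_-\,dB,\\
-S(U\,d\beta+z\,dP)&=\tfrac18(3S^2+2\kappa^2)\,dS-D\sigma_+\,d\bar B+D\sigma_-\,d\bar A .
\end{align*}
Integrate $\bar A\beta\,d(SU)$ by parts, and rename $S$ as $P$ in the integral over $S$. This gives
\begin{align*}
T_3={}&CJ+D(\sigma_+\Sigma_++\sigma_-\Sigma_-)\\
&+\frac1{16}\int\big[\kappa_+(P^2+4-2\kappa-4\kappa^2)\beta-(3P^2+2\kappa^2)(\beta+\gamma)\big]dP .
\end{align*}
Since $P=z+w$ and $dP=P\,d\tau$, Eq.~(\ref{elem}) yields $\int\beta\,dP=b_1$, $\int\gamma\,dP=b_2$ and
\[
3\int P^2\beta\,dP=(3+\kappa^2)b_1+4b_0,\qquad
3\int P^2\gamma\,dP=(1+3\kappa^2)b_2+4\kappa(2\kappa-b_0).
\]
Hence
\begin{align}
T_3={}&CJ+\frac54\kappa Dj-\kappa^2D\eta^2+\frac{6+9\kappa-26\kappa^2-11\kappa^3}{48}\,b_1\nonumber\\
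&-\frac{1+5\kappa^2}{16}\,b_2+\frac{2\kappa-1}6\,b_0-\frac{\kappa^2}2 .\label{T3}
\end{align}

\paragraph{The term $T_4$.}
Let $\tilde\psi=(z\tau-\kappa\gamma)/(z^2-\kappa^2)$ and
\begin{gather*}
K_2=\langle w\tilde\psi\rangle+2\int_1^\infty\frac{z\beta\,dz}{z^2-\kappa^2},\qquad
K_3=\av{w\beta\psi}-\kappa\int_1^\infty\frac{\beta^2\,dz}{z^2-\kappa^2},\\
Y=\av{\beta(w\tau+z)}=2\eta\ln2-\tfrac12\av{\ln y}.
\end{gather*}
The last equality is a partial integration. Division of the polynomials in $T_4$ by $z^2-\kappa^2$ gives
\[
\frac{T_4}{2D}=\kappa^2K_3-\kappa\Big(\frac{\pi^2}6-K_2+Y\Big)+\av{zw\beta\gamma}+\kappa b_1-b_2-\eta .
\]
To find $K_2$ and $K_3$ we write $\av{w\cdots}=2\int_{\sqrt D}^1dz\cdots$ and differentiate. The functions $\psi$ and $\tilde\psi$ vanish at $w=0$. They have no pole at $z=\kappa$, where $\gamma=\tau$. At fixed $z$,
\[
\partial_\kappa\tilde\psi=\partial_z\Big[\psi-\frac1D\Big(\artanh\frac w{\kappa z}-\kappa\tau\Big)\Big],
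\qquad
\partial_\kappa\psi=\partial_z\Big[\tilde\psi+\frac{\kappa\gamma}D\Big]=\partial_z\,\frac{z\tau+y\tilde\psi}D .
\]
The first bracket tends to $(\ln D)/2D$ as $z\to1$. For $z>1$ we use
\[
\partial_\kappa\frac z{z^2-\kappa^2}=-\partial_z\frac{\kappa y}{D(z^2-\kappa^2)},\qquad
\partial_\kappa\frac\kappa{z^2-\kappa^2}=-\frac1D-\partial_z\frac{zy}{D(z^2-\kappa^2)} .
\]
Partial integration with $d\beta=dz/y$ then gives
\[
\frac{dK_2}{d\eta}=\ln D+2\eta,\qquad\frac{dK_3}{d\eta}=\frac{\pi^2}6-K_2+Y .
\]
From $y=D\sinh(\eta+\tau)\sinh(\eta-\tau)$ we also have $dY/d\eta=L+2\kappa\eta$. It follows that
\[
\frac{d^2K_3}{d\eta^2}=-2\ln\kappa-2(1-\kappa)\eta=\frac{d\Theta}{d\eta}.
\]
At $\kappa=0$ the values are $K_3=Y=0$, $K_2=\pi^2/4$ and $\Theta=-\pi^2/12$. Therefore $\pi^2/6-K_2+Y=\Theta$ and $K_3=K$. With the last line of (\ref{quad}),
\begin{equation}\label{T4}
T_4=D\,\big(2\kappa^2K-2\kappa\Theta+3\kappa b_1-b_2-2\eta\big).
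\end{equation}

\paragraph{The sum.}
Adding (\ref{T1}) and (\ref{T2})--(\ref{T4}), we obtain
\begin{align}
-\frac{c_3'}\kappa={}&CJ-\frac{D(3+\kappa^2)}8I+\kappa^2D(2K-\eta^2)+\frac54\kappa Dj
-\frac{\kappa(1+\kappa^2)}8M-2\kappa D\Theta+\frac{\pi^2\kappa}9\nonumber\\
&+\frac{-78+57\kappa+42\kappa^2-107\kappa^3}{48}\,b_1+\frac{11\kappa^2-17}{16}\,b_2
-\frac{3+5\kappa}3\,b_0+\frac{4\kappa}3+\frac{5\kappa^2}2 .\label{der}
\end{align}
We multiply by $\kappa$ and integrate by parts, first the terms with $J$, $I$, $K$, and then those with $\Theta$, $M$, $\eta^2$, $\eta\ln\kappa$. Besides (\ref{defs}), the derivatives needed are
\[
\eta'=\frac1D,\quad M'=-\frac{2L}\kappa,\quad\Theta'=-\frac{2(\ln\kappa+\kappa_-\eta)}D,\quad
\big[\Li_2(\kappa)-\Li_2(-\kappa)\big]'=\frac{2\eta}\kappa .
\]
This produces the terms written out in (\ref{main}) and leaves
\begin{align*}
R'={}&\frac{-13-124\kappa+102\kappa^2+36\kappa^3-285\kappa^4}{72}\,\eta\\
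&+\frac{-5-51\kappa-74\kappa^2+90\kappa^3+35\kappa^4-107\kappa^5}{48}\,\ln D\\
&+\frac{5+13\kappa+74\kappa^2-68\kappa^3-35\kappa^4+107\kappa^5}{24}\,\ln\kappa
+\frac{\kappa^2}3+\frac{5\kappa^3}6 .
\end{align*}
This is the derivative of the function $R$ given in Section 1. The right-hand side of (\ref{main}) vanishes at $\kappa=0$, as (\ref{two}) requires. The derivation of (\ref{main}) is complete.

\section{Dependence on the magnetic field}

Near full polarization, Eqs.~(\ref{c2}) and (\ref{der}) give
\begin{equation}\label{small}
c_2=\frac23\kappa^3\Big[\ln\frac1\kappa+\frac13\Big]+o(\kappa^3),\qquad
c_3=\frac43\kappa^3\Big[\ln\frac1\kappa+1-\frac{5\pi^2}{72}\Big]+o(\kappa^3).
\end{equation}
The logarithms provide an independent check. They come from momentum transfers $\kappa\ll q\ll1$. There a majority particle couples to the minority density through $\partial E/\partial\varepsilon_F=\lambda+\lambda^2$, where $E=(\frac23\lambda+\frac12\lambda^2)\varepsilon_F$ is the energy of a single $\sd$ particle \cite{Bishop}. The square of this vertex is $\lambda^2+2\lambda^3+\dots$, in agreement with (\ref{small}).

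A magnetic field polarizes the gas at fixed total density. Then $\lambda=\lambda_0(1+\alpha)^{1/3}$, where $\lambda_0$ is the gas parameter in zero field, and
\[
\Lambda=F_2(\alpha)\lambda_0^2+F_3(\alpha)\lambda_0^3+\dots,\qquad F_n=(1+\alpha)^{n/3}c_n .
\]
Equation (\ref{der}) gives $c_3'(1)=\frac{13}3\ln2-\frac76-\frac{\pi^2}9-\frac12J(1)$. Since $d\kappa/d\alpha=-2/3$ at $\alpha=0$,
\begin{equation}
F_3'(0)=\frac{\pi^2}{27}+\frac19-c_3(1)\approx0.143 .
\end{equation}
Thus $F_3$ first grows, while by (\ref{small}) it vanishes at $\alpha=1$. The numerical third-order curve of \cite{E2} is described there as monotonically decreasing. At fixed total density the exact function is not monotonic, although its rise is small.

The maximum of $F_2$ lies at $\alpha\approx0.478$, very close to $\kappa^2=1/2$. At $\kappa^2=1/2$ we have $M=-\pi^2/12$, and the series expansions of the functions (\ref{defs}) give $\Theta\approx0.92204$, $K\approx0.43315$, $I\approx2.88938$ and $J\approx1.63118$. Hence $c_3\approx0.2302$ and $c_3'\approx0.3504$, so that
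\[
F_2\approx0.1445,\quad F_2''\approx-0.726,\qquad F_3\approx0.340,\quad F_3'\approx-0.086 .
\]
The optimal polarization is shifted by $-\lambda_0F_3'/F_2''$. The position and the height of the maximum are
\begin{equation}
\alpha_m\approx0.478-0.12\lambda_0+O(\lambda_0^2),\qquad
\ln\frac{T_{c1}(\alpha_m)}{T_{c1}(0)}\approx\frac{6.02}{\lambda_0^2}-\frac{39.6}{\lambda_0}+O(1).
\end{equation}

\section{Finite range and $N$ components}

Let $x=|{\bf k}-{\bf k}'|/2$, so that $\cos\theta=1-2x^2$. The static $\sd$ bubble is $\nu\varphi_\kappa(x)/x$, and $c_2=2\int_0^1\varphi_\kappa(x)(1-2x^2)\,dx$. We also need the elementary integral
\begin{align*}
\tilde c_2&=2\int_0^1x^2\varphi_\kappa(x)(1-2x^2)\,dx\\
&=\tfrac1{105}\big[(9-7\kappa^2)\eta+\kappa^5(7-6\kappa^2)L-\kappa(9-4\kappa^2+6\kappa^4)\big].
\end{align*}

Consider a spin-independent short-range potential with effective range $r_e$ and $p$-wave phase shift $\delta_1\simeq-a_p^3k^3$. Through order $p_\su^4$ in $\Lambda$ it is represented by the vertex \cite{HF}
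\[
4\pi\big[a+\tfrac14a^2r_e(q_1^2+q_2^2)+3a_p^3\,{\bf q}_1\cdot{\bf q}_2\big],
\]
where ${\bf q}_1$ and ${\bf q}_2$ are the initial and final relative momenta. Bare $\su\su$ scattering contributes $-2a_p^3/\pi$ to $\Lambda$. The only other new terms at this order come from one derivative vertex in the second-order diagram, with ${\bf q}_1=({\bf k}-{\bf p})/2$ and ${\bf q}_2=({\bf k}'-{\bf p}')/2$.

In that diagram the terms odd in ${\bf p}+{\bf p}'$ vanish. The factor $(p^2+p'^2)/2$ may be replaced by the squared hole momentum, since the difference cancels the energy denominator and gives a constant. Moreover,
\[
\int_0^\kappa t^3Q_0(x/t)\,dt=\tfrac12(\kappa^2+x^2)\varphi_\kappa(x)-\tfrac16\kappa^3x .
\]
Up to constants, which have no $p$-wave part, we may therefore substitute
\[
q_1^2+q_2^2\to\tfrac14(2+\kappa^2+5x^2),\qquad{\bf q}_1\cdot{\bf q}_2\to\tfrac18(2+\kappa^2-11x^2).
\]
Counting both vertices and restoring $p_\su$, we get
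\begin{align}
\Lambda={}&c_2\lambda^2+c_3\lambda^3+c_4\lambda^4-\frac2\pi(a_pp_\su)^3\nonumber\\
&+\lambda^2p_\su^2\Big\{\frac{ar_e}8\big[(2+\kappa^2)c_2+5\tilde c_2\big]
+\frac{3a_p^3}{4a}\big[(2+\kappa^2)c_2-11\tilde c_2\big]\Big\}+o(p_\su^4),\label{range}
\end{align}
where $c_4(\kappa)$ is the fourth-order coefficient of the point-like model. At $\kappa=1$ the coefficients of $ar_e$ and $a_p^3/a$ in the braces are $(68\ln2-59)/420$ and $(52\ln2+29)/70$. These two values were found earlier by Kumamoto and Reddy \cite{KR}. Equation (\ref{range}) gives the whole dependence of $T_{c1}$ on the shape of the potential, including the preexponential factor, at any polarization.

Finally, take $N$ equally populated components with one scattering length, and consider a pair of particles of the same component. The loop in (\ref{V}) can belong to any of the other $N-1$ components. The only new third-order diagram is a chain of two bubbles. They belong to two different components, both different from that of the pair, so the diagram equals $(N-1)(N-2)g^3[\nu\varphi_1(x)/x]^2$. Hence
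\begin{equation}\label{N}
\Lambda=(N-1)\Big\{c_2(1)\lambda^2+\big[c_3(1)-(N-2)s\big]\lambda^3\Big\}+O(\lambda^4),
\end{equation}
with
\[
s=2\int_0^1\frac{dx}x\,(1-2x^2)\varphi_1^2(x)=\frac{7\zeta(3)}{16}-\frac49\ln2-\frac7{72}\approx0.12061 .
\]
Here we used $\int_0^1\artanh^2x\,dx/x=7\zeta(3)/8$; the remaining integrals are elementary. The third-order term is attractive for $N\le4$ and repulsive for $N\ge5$.

\section{Conclusions}

Equations (\ref{main}) and (\ref{lnT}) determine the $p$-wave critical temperature of the dilute gas, at every fixed polarization, up to a factor that stays bounded as $\lambda\to0$. We have not calculated the coefficient $c_4(\kappa)$, which fixes this factor. For it we can only refer to the numerical zero-field value of \cite{E1,E2}, and so we give no absolute estimates of $T_{c1}$.

The results apply to two kinds of systems. In polarized two-component gases, such as $^3$He--$^4$He mixtures or $^6$Li, the second-order attraction grows by $87\%$ between zero and optimal polarization, while the third-order attraction grows by only $2\%$. The third order thus reduces the gain from polarization and moves the optimum to lower $\alpha$.

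In alkaline-earth gases with $N$ nuclear spin states, the third order of the point-like model multiplies the coupling by $1+[4.32-1.56(N-2)]\lambda$. This factor is $1-1.9\lambda$ for $^{173}$Yb ($N=6$) and $1-8.2\lambda$ for $^{87}$Sr ($N=10$). In these gases the third order lowers $T_{c1}$, whereas in the two-component gas it raises it.

\end{document}
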